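\documentclass[12pt, a4paper, parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\db}{\bar\partial}
\newcommand{\hB}{\hspace*{\fill}$\Box$}

\title{Cocompact plane groups are not $C^{*}$-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

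\begin{document}
\maketitle

\begin{abstract}
We show that the full group $C^{*}$-algebra of a cocompact discrete group of isometries of the hyperbolic plane is never weakly semiprojective. The new cases are the groups which reverse the orientation, such as non-orientable surface groups and reflection groups, where the known cohomological obstructions vanish. The proof combines a fixed point argument for families of almost flat connections with the semistability of flat unitary bundles. As an application we show that an even Coxeter group has a (weakly) semiprojective $C^{*}$-algebra exactly if it is virtually free. In particular, commutation relations among finitely many projections are weakly stable exactly if their graph is chordal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}

Semiprojective $C^{*}$-algebras were introduced by Blackadar \cite{Bla85} as the building blocks of non-commutative shape theory. They satisfy the following weaker lifting property \cite{Lor97}. A separable unital $C^{*}$-algebra $A$ is weakly semiprojective if every unital homomorphism
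$$A\to \prod_{k}B_{k}\Big/\bigoplus_{k}B_{k}$$
lifts to $\prod_{k}B_{k}$, for every sequence $(B_{k})_{k}$ of unital $C^{*}$-algebras. Following Eilers, Shulman and S{\o}rensen \cite{ESS20}, a countable group $G$ is called $C^{*}$-stable if its full group $C^{*}$-algebra $C^{*}(G)$ is weakly semiprojective.

Finitely generated virtually free groups have semiprojective $C^{*}$-algebras \cite{ESS20}. The first test case beyond these are the groups acting properly and cocompactly on a plane. It is known that $C^{*}$-stability fails for $\Z^{2}$ \cite{Voi83}, \cite{EL89}, for all wallpaper groups \cite{ESS20}, and for orientable hyperbolic surface groups \cite{Kaz82}, \cite{ESS20}. In the hyperbolic case the obstruction is a winding number. Dadarlat \cite{Dad21} showed, for a large class of groups containing the linear ones, that every non-zero rational cohomology class of positive even degree gives an obstruction of this kind.

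If a cocompact group $G$ of hyperbolic isometries contains an orientation-reversing element, then $H^{j}(G;\Q)=0$ for all $j\ge 2$, and none of these obstructions is available. To our knowledge it was open whether any such group is $C^{*}$-stable. Our main theorem settles this problem.

\begin{theorem}\label{main}
No cocompact discrete group of isometries of the hyperbolic plane is $C^{*}$-stable.
\end{theorem}

The theorem applies to $\langle a_{1},\dots,a_{g}\mid a_{1}^{2}\cdots a_{g}^{2}\rangle$ for all $g\ge 3$, and to the reflection groups of all compact hyperbolic Coxeter polygons.

\subsection{A detailed overview}

Let $G$ be a countable group and $(B_{k})_{k}$ be a sequence of unital $C^{*}$-algebras.

\begin{ddd}
An asymptotic representation of $G$ is a sequence of maps $\phi_{k}:G\to U(B_{k})$ such that $\|\phi_{k}(gh)-\phi_{k}(g)\phi_{k}(h)\|\to 0$ for all $g,h$ in $G$. It is correctable if there are homomorphisms $\rho_{k}:G\to U(B_{k})$ such that $\|\phi_{k}(g)-\rho_{k}(g)\|\to 0$ for all $g$ in $G$.
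\end{ddd}

Thus $G$ is $C^{*}$-stable if and only if all its asymptotic representations are correctable. We will prove Theorem \ref{main} in the following more precise form.

\begin{theorem}\label{precise}
Every cocompact discrete group of isometries of the hyperbolic plane has a non-correctable asymptotic representation in algebras of the form $B_{k}=C(Y_{k},M_{n_{k}}(\C))$ with $Y_{k}$ compact and metrizable.
\end{theorem}

Together with the known Euclidean case this has two consequences, which are proven in Section \ref{applications}.

\begin{kor}\label{surfaces}
A group which contains the fundamental group of a closed aspherical surface with finite index is not $C^{*}$-stable. In particular, the fundamental group of a closed surface is $C^{*}$-stable if and only if it is finite.
\end{kor}

A Coxeter system $(W,S)$ is called even if all its finite labels $m_{st}$ with $s\ne t$ are even. Its graph has the vertex set $S$ and an edge for every finite label. A graph is chordal if it has no induced cycle of length at least four.

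\begin{kor}\label{coxeter}
For an even Coxeter system $(W,S)$ with $S$ finite the following assertions are equivalent:
\begin{enumerate}
\item $W$ is virtually free.
\item $C^{*}(W)$ is semiprojective.
\item $W$ is $C^{*}$-stable.
\end{enumerate}
If $W$ is right-angled, then they hold if and only if the graph is chordal.
\end{kor}

In the right-angled case $C^{*}(W)$ is the universal unital $C^{*}$-algebra generated by projections $(p_{s})_{s\in S}$ which commute along the edges of the graph. So for every $n\ge 4$ there are projections $p_{1},\dots,p_{n}$ whose cyclic commutators $[p_{j},p_{j+1}]$ are arbitrarily small, but which keep a fixed distance from all tuples of projections for which these commutators vanish.

We now explain the obstruction by a model. In a product of two Euclidean spaces consider the cone $|x|=|y|$ and the hyperboloid $|x|^{2}=|y|^{2}+\epsilon$ for small positive $\epsilon$. Every point of the cone is close to the hyperboloid. But there is no continuous map from the cone to the hyperboloid at bounded distance from the inclusion. Indeed, every value of $x$ occurs on the cone in a continuous way, so by Brouwer's theorem some image point would have $x=0$.

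We realize this model in a space of connections on a bundle $E=E_{+}\oplus E_{-}$, where $E_{\pm}$ has slope $\pm 1/k$ and orientation-reversing elements interchange the two summands. The cone consists of connections with curvature of size $1/k$, and the hyperboloid consists of flat connections. The coordinate $x$ measures the failure of $E_{+}$ to be a holomorphic subbundle. It cannot vanish for a flat unitary connection. The main work is to make this picture valid on an operator norm ball whose radius does not depend on $k$.

The dictionary between unitary connections and holomorphic bundles is that of \cite{NS65}, \cite{AB83}. Connections of the form $E_{+}\oplus E_{-}$ are the Yang--Mills connections on non-orientable surfaces studied by Ho and Liu \cite{HL08}. The relation between almost flat bundles and almost representations goes back to \cite{CGM90}, and the use of property (T) for dimension-free spectral gaps in matrix algebras to \cite{Was91}.

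\begin{rem}
The obstruction is a property of families. We make no assertion about the correctability of asymptotic representations in the matrix algebras themselves. We also do not decide whether there is any group with semiprojective $C^{*}$-algebra which is not virtually free. \hB
\end{rem}

\subsection{Description of the sections}

In Section \ref{bundles} we construct the bundles $E$ and solve the linearized equations with bounds independent of the rank. In Section \ref{connections} we define a compact family of almost flat connections and show by Schauder's theorem that it cannot be moved slightly to a family of flat ones. In Section \ref{algebras} we pass from connections to asymptotic representations and deduce the results stated above.

\section{Bundles}\label{bundles}

The bundles will depend on an integer $k$. Throughout, $C$ denotes a positive constant which does not depend on $k$ and may change from line to line. Matrices carry the operator norm $\|-\|$, and $\tau$ denotes the normalized trace.

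\subsection{Commutators in matrix algebras}

In this section we write traceless matrices as sums of six commutators with uniform bounds. The irreducible finite-dimensional unitary representations of $SL_{3}(\Z)$ have unbounded dimensions, as one sees from the quotients $SL_{3}(\mathbb{F}_{p})$. From now on $k$ runs over the infinite set of these dimensions. For each $k$ we fix such a representation and let $u_{1},\dots,u_{6}$ in $U(k)$ be the images of the six elementary matrices.

\begin{lem}\label{commutators}
Every $X$ in $M_{k}(\C)$ with $\tau(X)=0$ has the form
$$X=\sum_{j=1}^{6}(X_{j}-u_{j}X_{j}u_{j}^{*})\qquad\text{with}\qquad \|X_{j}\|\le C\|X\|\ .$$
\end{lem}
\begin{proof}
Let $\|-\|_{1}$ and $\|-\|_{2}$ be the norms defined by $\tau$. By duality it suffices to show that $\|Z\|_{1}\le C\max_{j}\|Z-u_{j}^{*}Zu_{j}\|_{1}$ for traceless $Z$. We can assume that $Z$ is selfadjoint and that its positive and negative parts satisfy $\tau(Z_{+})=\tau(Z_{-})=1$. We must bound $\delta:=\max_{j}\|Z-u_{j}^{*}Zu_{j}\|_{1}$ from below.

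Let $p$ be the support projection of $Z_{+}$, and set $Z':=u_{j}^{*}Zu_{j}$. Then $\tau(pZ')\ge 1-\delta$, which means that $\tau((1-p)Z'_{+})+\tau(pZ'_{-})\le\delta$. By the Cauchy--Schwarz inequality, $(1-p)Z'_{+}$ and $pZ'_{-}$ have trace norm at most $\sqrt{\delta}$. The identity
$$Z'_{+}-Z_{+}=(1-p)Z'_{+}+pZ'_{-}+p(Z'-Z)$$
gives $\|Z'_{+}-Z_{+}\|_{1}\le 2\sqrt{\delta}+\delta$. The same holds for the negative parts. The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_{2}^{2}\le\|A-B\|_{1}$ for positive matrices \cite{PS70} now yields
$$\|Z_{\pm}^{1/2}-u_{j}^{*}Z_{\pm}^{1/2}u_{j}\|_{2}^{2}\le 2\sqrt{\delta}+\delta\ .$$
The group $SL_{3}(\Z)$ has property (T) \cite{BHV08}, and its invariant vectors in $M_{k}(\C)$ are the scalars. Hence $Z_{+}^{1/2}$ and $Z_{-}^{1/2}$ both lie within $C(2\sqrt{\delta}+\delta)^{1/2}$ of the line $\C 1$. Since they are orthogonal unit vectors, $\delta$ is bounded from below.
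\end{proof}

\subsection{Construction of $E$}\label{constrE}

In this section we construct an almost flat equivariant bundle whose summands are uniformly inequivalent.

Let $G$ be a cocompact discrete group of isometries of the hyperbolic plane $\Hy$, and let $\varepsilon:G\to\{\pm1\}$ be its orientation character. By Selberg's lemma and residual finiteness we can choose a torsion-free normal subgroup $H$ of finite index in $G$ which preserves the orientation, and such that the Riemann surface $\Sigma:=H\backslash\Hy$ has genus $\gamma\ge7$. The finite group $F:=G/H$ acts faithfully on $\Sigma$. We rescale the metric so that the area form $\omega$ has integral one over $\Sigma$. We fix coset representatives $g_{1}=1,g_{2},\dots,g_{m}$, standard generators $a_{1},b_{1},\dots,a_{\gamma},b_{\gamma}$ of $H$, and a compact subset $D$ of $\Hy$ whose $H$-translates cover $\Hy$.

\begin{lem}\label{separate}
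For $r\ne s$ there exists $z_{rs}$ in $H$ such that $g_{r}^{-1}z_{rs}g_{r}$ and $g_{s}^{-1}z_{rs}g_{s}$ have different classes in $H_{1}(\Sigma;\Z)$, and both have exponent sum zero in $a_{1}$ and in $b_{1}$.
\end{lem}
\begin{proof}
The four conditions on exponent sums define a subgroup of $H_{1}(\Sigma;\Z)$ of rank at least $2\gamma-4$. The two classes agree precisely if the class of $z_{rs}$ is fixed by the non-trivial element $f:=g_{s}g_{r}^{-1}H$ of $F$. If $f$ reverses the orientation, then its fixed subgroup is isotropic for the intersection form and has rank at most $\gamma$. Otherwise this rank is twice the genus of $\Sigma/\langle f\rangle$, which is at most $\gamma+1$ by the Riemann--Hurwitz formula. Since $\gamma+1<2\gamma-4$, the assertion follows.
\end{proof}

\begin{constr}
We choose a character $\chi:H\to U(1)$ which is injective on $H_{1}(\Sigma;\Z)$. For a positive integer $N$, to be fixed below, let $v_{j}$ be an $N$-th root of $u_{j}$ in $U(k)$ with $\|v_{j}-1\|\le\pi/N$. Let $U,V$ in $U(k)$ be the clock and shift matrices, whose commutator is $e^{\pm2\pi\ii/k}$. We define a representation $\sigma$ of the free group on the generators of $H$ by
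$$\sigma(a_{1}):=\chi(a_{1})U\ ,\quad \sigma(b_{1}):=\chi(b_{1})V\ ,\quad \sigma(a_{j+1}):=\chi(a_{j+1})v_{j}\quad(1\le j\le6)\ ,$$
and by $\sigma(x):=\chi(x)$ for the other generators. It sends the surface relator to the commutator of $U$ and $V$.

We choose a real one-form $\theta$ on $\Hy$ with $d\theta=\omega$, and for each generator $x$ a real function $\varphi_{x}$ with $d\varphi_{x}=x^{*}\theta-\theta$. The maps
$$(p,v)\mapsto(xp,e^{2\pi\ii\varphi_{x}(p)/k}\sigma(x)v)$$
of $\Hy\times\C^{k}$ preserve the connection $d-\frac{2\pi\ii}{k}\theta$. A word $w$ acts by the same formula with a function $\varphi_{w}$ independent of $k$. For the relator this function is the constant $\pm\int_{\Sigma}\omega=\pm1$ by Stokes' theorem. After interchanging $U$ and $V$ if necessary, the relator therefore acts trivially. We get a Hermitian bundle $L$ on $\Sigma$ of rank $k$ and degree one, with a unitary connection of curvature $-\frac{2\pi\ii}{k}\omega$.

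We set $L_{r}:=(g_{r})_{*}L$ and form the induced $F$-equivariant bundle
$$E:=\bigoplus_{r=1}^{m}L_{r}=E_{+}\oplus E_{-}\ ,\qquad E_{\pm}:=\bigoplus_{\varepsilon(g_{r})=\pm1}L_{r}$$
with its invariant unitary connection $\nabla$. Let $T$ be the endomorphism which equals $\pm1$ on $E_{\pm}$. It is parallel, an element $f$ of $F$ multiplies it by $\varepsilon(f)$, and the curvature of $\nabla$ is $-\frac{2\pi\ii}{k}T\omega$. Note that $E_{+}$ has positive degree. \hB
\end{constr}

We next describe the blocks $V_{rs}:=\Hom(L_{s},L_{r})$ of $\End(E)$. The pull-back of $V_{rs}$ to $\Hy$ is the bundle $\Hy\times M_{k}(\C)$ with a connection
\begin{equation}\label{scalar}
d+\frac{\ii}{k}\vartheta_{rs}\ ,
\end{equation}
where $\vartheta_{rs}$ is a real one-form independent of $k$. An element $z$ of $H$ acts by $(p,X)\mapsto(zp,M_{z}(p)X)$ with
\begin{equation}\label{monodromy}
M_{z}(p)X=e^{\ii\psi_{z}(p)/k}\,\sigma(g_{r}^{-1}zg_{r})\,X\,\sigma(g_{s}^{-1}zg_{s})^{-1}\ .
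\end{equation}
Here we have fixed words representing the two conjugates, and $\psi_{z}$ is a real function independent of $k$. If $\varepsilon(g_{r})=\varepsilon(g_{s})$, then $\vartheta_{rs}$ is exact. In this case we change the trivialization by a scalar function so that $\vartheta_{rs}=0$, and then $M_{z}$ does not depend on $p$. For $r=s$ we have $\psi_{z}=0$.

Assume that $r\ne s$ and $z=z_{rs}$. By Lemma \ref{separate} the scalar $\mu_{rs}:=\chi(g_{r}^{-1}zg_{r})/\chi(g_{s}^{-1}zg_{s})$ is different from $1$. Each of the two words $w$ in \eqref{monodromy} has exponent sum zero in $a_{1}$ and $b_{1}$, so that $\|\sigma(w)-\chi(w)\|\le C/N+C/k$ with $C$ independent of $N$. We can therefore fix $N$ such that for all large $k$ and all $r\ne s$
\begin{equation}\label{gap}
\|M_{z_{rs}}(p)X-\mu_{rs}X\|\le\tfrac12|\mu_{rs}-1|\,\|X\|\ ,\qquad p\in D\ ,\quad X\in M_{k}(\C)\ .
\end{equation}
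All statements below are meant for sufficiently large $k$. Until the end of Section \ref{connections} we assume that $\varepsilon$ is non-trivial.

\subsection{Invariant forms}

In this section we fix notation. For a form $\alpha$ on $\Sigma$ with values in $\End(E)$ or one of its blocks, $\|\alpha\|$ is the supremum of the operator norms of its values on orthonormal tangent vectors. We write $|\alpha|_{2}$ for the $L^{2}$-norm defined by the trace $\tau$ of $\End(E)$, normalized such that $|\alpha|_{2}\le\|\alpha\|$. The symbol $d$ denotes the covariant exterior derivative of $\nabla$, taken in the sense of distributions. Since $m$ is fixed, uniform estimates can be checked block by block.

Let $\Omega^{p}$ be the real Banach space of continuous $F$-invariant $p$-forms with values in the skew-adjoint endomorphisms of $E$. It splits as $\Omega^{p}_{\ev}\oplus\Omega^{p}_{\od}$ into the forms commuting and anticommuting with $T$. An odd form is determined by its block with values in
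$$W:=\Hom(E_{+},E_{-})\ .$$
On odd one-forms the involution $\alpha\mapsto\ii T{*}\alpha$ commutes with taking adjoints. It also commutes with $F$, because $T$ and the Hodge operator $*$ are both multiplied by $\varepsilon$. We get an $L^{2}$-orthogonal decomposition
$$\Omega^{1}=\Omega^{1}_{\ev}\oplus\Omega'\oplus\Omega''\ ,\qquad a=a_{\ev}+a'+a''\ ,\qquad a_{\od}=a'+a''\ .$$
The $W$-block of $a'$ has type $(1,0)$ and the $W$-block of $a''$ has type $(0,1)$. The three projections have norm at most $C$.

For $a$ in $\Omega^{1}$ we define the real number $c(a):=\int_{\Sigma}\tau(-\ii T\,a\wedge a)$.

\begin{lem}\label{quadratic}
There is a positive constant $\kappa$ such that $c(a)=\kappa\,(|a''|_{2}^{2}-|a'|_{2}^{2})$.
\end{lem}
\begin{proof}
The even part of $a$ does not contribute, since $\tau$ is a trace. If $\beta=x\,dz+y\,d\bar z$ is the $W$-block of $a$ in a holomorphic chart, then
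$$\tau(T\,a\wedge a)=-2\tau(\beta^{*}\wedge\beta)=-2\tau(y^{*}y-x^{*}x)\,dz\wedge d\bar z\ .\qedhere$$
\end{proof}

\subsection{Odd forms}

In this section we establish Hodge theory for $W$ with bounds in the operator norm. Local estimates are reduced to the scalar case as follows. By \eqref{scalar}, a linear functional of norm one on $M_{k}(\C)$ sends a solution of one of our equations to a solution of the same equation for a line bundle on $\Hy$. The coefficients of the scalar equation are bounded on compact sets, together with their derivatives, uniformly in $k$. So the usual interior estimates \cite{GT01} apply, and we can then take the supremum over all functionals. We call this scalarization.

\begin{lem}\label{basic}
Let $s$ and $f$ be continuous sections of $W$ and $\beta$ be a continuous $W$-valued one-form. If $\nabla^{*}\nabla s=f+\nabla^{*}\beta$, then $\|s\|\le C(\|f\|+\|\beta\|)$.
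\end{lem}
\begin{proof}
It suffices to consider one block of $W$. Let $z$ and $\mu$ be the element and the scalar attached to this block in \eqref{gap}. If the assertion is false, then along a sequence $k\to\infty$ we find solutions with $\|s_{k}\|=1$ and $\|f_{k}\|+\|\beta_{k}\|\to0$.

We lift them to $\Hy$ and choose $p_{k}$ in $D$ and a functional $\lambda_{k}$ of norm one with $\lambda_{k}(s_{k}(p_{k}))=1$. The functions $h_{k}:=\lambda_{k}\circ s_{k}$ satisfy $|h_{k}|\le1$. By \eqref{scalar} they solve equations $d^{*}dh_{k}=\tilde f_{k}+d^{*}\tilde\beta_{k}$ in which $\tilde f_{k}$ and $\tilde\beta_{k}$ tend to zero locally uniformly. By the interior $W^{1,4}$-estimate a subsequence converges locally uniformly to a harmonic function $h$. We have $|h|\le1$, and $h$ takes the value $1$ at a limit point of $(p_{k})_{k}$. The maximum principle implies $h=1$.

On the other hand, $s_{k}(zp_{k})=M_{z}(p_{k})s_{k}(p_{k})$, so that $|h_{k}(zp_{k})-\mu|\le\frac12|\mu-1|$ by \eqref{gap}. In the limit this contradicts $\mu\ne1$.
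\end{proof}

Let $\mathcal{H}$ be the finite-dimensional space of forms $\xi$ in $\Omega''$ with $d\xi=0$.

\begin{prop}\label{odd}
There are compact linear operators
$$P:\Omega''\to\mathcal{H}\ ,\qquad S:\Omega''\to\Omega^{0}_{\od}\ ,\qquad R:\Omega^{2}_{\od}\to\Omega'$$
of norm at most $C$ such that
$$\alpha=P\alpha+(dS\alpha)''\ ,\qquad dR\phi=\phi\ ,\qquad |R\phi|_{2}\le C|\phi|_{2}\ .$$
\end{prop}
\begin{proof}
We first work with all $W$-valued forms. The curvature of $W$ is $\frac{4\pi\ii}{k}\omega$. We identify two-forms with sections by means of $\omega$. Then the operators $2\db^{*}\db$ on sections and $2\db\db^{*}$ on two-forms differ from $\nabla^{*}\nabla$ by constants of size $C/k$. For large $k$ the estimate of Lemma \ref{basic} thus holds for them as well. Applying it to eigensections we see that their spectra are bounded below by $1/C$. We define
$$S:=(\db^{*}\db)^{-1}\db^{*}\ ,\qquad P:=1-\db S\ ,\qquad R:=\db^{*}(\db\db^{*})^{-1}\ .$$
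For fixed $k$ these operators are compact on continuous forms by elliptic regularity.

Lemma \ref{basic} gives $\|S\alpha\|\le C\|\alpha\|$ and $\|(\db\db^{*})^{-1}\phi\|\le C\|\phi\|$. The interior gradient estimate and scalarization then give $\|R\phi\|\le C\|\phi\|$. The $L^{2}$-bound for $R$ follows from the bound on the spectrum. The $(0,1)$-form $P\alpha$ satisfies $\db^{*}P\alpha=0$, which is equivalent to the Cauchy--Riemann equation $dP\alpha=0$. After scalarization, $P\alpha=\alpha-\db S\alpha$ is bounded by $C\|\alpha\|$ in the local $W^{-1,2}$-norms. Hence $\|P\alpha\|\le C\|\alpha\|$ by the interior estimates.

Finally we identify $W$-valued forms with odd skew-adjoint forms. The group $F$ acts on the latter by $L^{2}$-isometries which commute with $d$ and preserve the decomposition into types. Our operators are characterized in these terms: $P$ is an orthogonal projection, $S\alpha$ is the unique solution of its equation, and $R\phi$ is the solution of minimal $L^{2}$-norm. So they commute with $F$ and restrict to invariant forms.
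\end{proof}

We also need one closed form in $\Omega'$ whose singular values are spread out.

\begin{lem}\label{zeta}
There exists $\zeta$ in $\Omega'$ with $d\zeta=0$, $|\zeta|_{2}=1$ and $\|\zeta\|\le C$.
\end{lem}
\begin{proof}
Choose $r$ with $\varepsilon(g_{r})=-1$, and let $\mathcal{V}$ be the space of holomorphic one-forms with values in $V_{r1}$. This bundle has rank $k^{2}$ and degree $-2k$. By the Riemann--Roch theorem
$$\dim_{\C}\mathcal{V}\ge k^{2}(\gamma-1)-2k\ge k^{2}\ .$$
By scalarization, every $\beta$ in $\mathcal{V}$ satisfies the mean value inequality $\sup_{\Sigma}|\beta|\le C\int_{\Sigma}|\beta|\,\omega$, both for the operator norm and for the unnormalized Hilbert--Schmidt norm on the fibres. We equip $\mathcal{V}$ with the $L^{2}$-norm associated to the latter and let $\beta$ be a standard complex Gaussian vector in $\mathcal{V}$.

The evaluation of elements of $\mathcal{V}$ at a unit tangent vector has norm at most $C$. The resulting Gaussian $k\times k$-matrix therefore has covariance at most $C^{2}$. By adding an independent centred Gaussian matrix we obtain $C$ times a matrix with independent standard Gaussian entries, and the expected operator norm of such a matrix is at most $C\sqrt{k}$. Jensen's inequality and the mean value inequality imply $\mathbb{E}\|\beta\|\le C\sqrt{k}$. By the law of large numbers, the squared norm of $\beta$ in $\mathcal{V}$ exceeds $k^{2}/2$ with probability tending to one. Hence there exists $\beta$ in $\mathcal{V}$ with $\|\beta\|\le C\sqrt{k}$ and $|\beta|_{2}\ge\sqrt{k}/C$.

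The $F$-translates of $\beta$ lie in different blocks of $\End(E)$. Their sum is an invariant closed form which satisfies the same two bounds. It can be written as $\zeta_{1}+\ii\zeta_{2}$ with closed forms $\zeta_{1},\zeta_{2}$ in $\Omega'$. We obtain $\zeta$ by normalizing the one of larger $L^{2}$-norm.
\end{proof}

\subsection{Even forms}

In this section we solve $db=\phi$ for even forms. Here there is one obstruction, and we set
$$\Omega^{2}_{0}:=\Big\{\phi\in\Omega^{2}\ \Big|\ \int_{\Sigma}\tau(T\phi)=0\Big\}\ .$$
This subspace contains $\Omega^{2}_{\od}$.

\begin{lem}\label{even}
For every even $\phi$ in $\Omega^{2}_{0}$ there exists $b$ in $\Omega^{1}_{\ev}$ with $db=\phi$ and $\|b\|\le C\|\phi\|$.
\end{lem}
\begin{proof}
It suffices to solve the equation in each block $V_{rs}$ with $\varepsilon(g_{r})=\varepsilon(g_{s})$. Afterwards we take the skew-adjoint part and average over $F$. By invariance, the integrals of the traces of the diagonal blocks $\varepsilon(g_{r})\phi_{rr}$ are all equal. So the assumption implies that they all vanish.

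We regard the block $\phi_{rs}$ as an $H$-invariant $M_{k}(\C)$-valued form on $\Hy$, where the connection is now the trivial one. For a compactly supported form $\alpha$ we let $\Pi\alpha$ denote the sum of its $H$-translates. Fix a compactly supported smooth function $\varrho$ whose $H$-translates sum to $1$. Then $\phi_{rs}=\Pi(\varrho\phi_{rs})$, and we set $X:=\int_{\Hy}\varrho\phi_{rs}$.

We claim that there are finitely many elements $z_{l}$ of $H$, independent of $k$, such that
$$X=\sum_{l}(X_{l}-M_{z_{l}}X_{l})\qquad\text{with}\qquad\|X_{l}\|\le C\|X\|\ .$$
For $r\ne s$ we take the single element $z_{rs}$, since $1-M_{z_{rs}}$ has a uniformly bounded inverse by \eqref{gap}. For $r=s$ the matrix $X$ is traceless. The element $g_{r}a_{j+1}^{N}g_{r}^{-1}$ acts by conjugation with $u_{j}$, and we apply Lemma \ref{commutators}.

Let $\omega_{0}$ be a fixed compactly supported two-form on $\Hy$ with integral one. The form
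$$\phi_{0}:=\varrho\phi_{rs}-\sum_{l}\big(X_{l}\omega_{0}-z_{l}\cdot(X_{l}\omega_{0})\big)$$
has integral zero and is supported in a fixed compact set. It satisfies $\Pi\phi_{0}=\phi_{rs}$ and $\|\phi_{0}\|\le C\|\phi\|$. We identify $\Hy$ with $\R^{2}$ and write $\phi_{0}=f\,dx\wedge dy$. For a fixed bump function $e$ on $\R$ of integral one and $\bar f(y):=\int f(x,y)\,dx$ we define
$$b_{0}:=\Big(\int_{-\infty}^{x}\big(f(t,y)-e(t)\bar f(y)\big)\,dt\Big)dy-e(x)\Big(\int_{-\infty}^{y}\bar f(t)\,dt\Big)dx\ .$$
This form is continuous, is supported in a fixed compact set, and satisfies $db_{0}=\phi_{0}$ and $\|b_{0}\|\le C\|\phi\|$. So $\Pi b_{0}$ is the desired solution.
\end{proof}

\begin{kor}\label{rightinverse}
For every positive $\delta$ there is a continuous map
$$\mathcal{R}:\{\phi\in\Omega^{2}_{0}\mid\|\phi\|\le\delta\}\to\Omega^{1}_{\ev}\oplus\Omega'$$
with relatively compact image such that $d\mathcal{R}(\phi)=\phi$, $\|\mathcal{R}(\phi)\|\le C\delta$ and $\mathcal{R}(\phi)'=R\phi_{\od}$. The constant $C$ does not depend on $\delta$.
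\end{kor}
\begin{proof}
In view of Proposition \ref{odd} it remains to define $\mathcal{R}$ on even forms. Let $R_{0}\phi$ be the solution of $db=\phi$ of minimal $L^{2}$-norm. By Hodge theory for the flat bundle of even endomorphisms, $R_{0}$ is a compact linear operator on continuous forms, though we have no uniform bound for its norm.

We cover the closure of the image of the $\delta$-ball under $R_{0}$ by finitely many open balls of radius $\delta$ with centres $R_{0}\phi_{l}$, where $\|\phi_{l}\|\le\delta$. Let $(\pi_{l})_{l}$ be a subordinate partition of unity, and let $b_{l}$ be a solution for $\phi_{l}$ as in Lemma \ref{even}. The forms $b_{l}-R_{0}\phi_{l}$ are closed. Hence
$$\mathcal{R}(\phi):=\sum_{l}\pi_{l}(R_{0}\phi)\,\big(b_{l}+R_{0}\phi-R_{0}\phi_{l}\big)$$
has the required properties.
\end{proof}

\section{Connections}\label{connections}

\subsection{A family of almost flat connections}

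In this section we define the parameter spaces $Y_{k}$. The curvature of $\nabla+a$ for $a$ in $\Omega^{1}$ is
$$-\frac{2\pi\ii}{k}T\omega+da+a\wedge a\ .$$
We set $\nu(a):=a\wedge a-c(a)\,\ii T\omega$. Then $\nu(a)$ belongs to $\Omega^{2}_{0}$, and $\|\nu(a)\|\le C\|a\|^{2}$.

We fix a small positive number $\eta$ which is independent of $k$. Three smallness conditions on $\eta$ will appear, one in the following construction and two in the proof of Proposition \ref{obstruction}. They only involve the constants of Section \ref{bundles}.

\begin{constr}\label{family}
With $\zeta$ as in Lemma \ref{zeta} we consider forms
\begin{equation}\label{ansatz}
a=\xi+t\zeta+b\ ,
\end{equation}
where $\xi\in\mathcal{H}$, $t\in[0,2\eta]$ and $b\in\Omega^{1}_{\ev}\oplus\Omega'$ satisfy $\|\xi\|\le\eta$ and $\|b\|\le\eta$. They satisfy $\|a\|\le C\eta$, and hence $\|\nu(a)\|\le C_{1}\eta^{2}$ for a constant $C_{1}$.

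Let $\mathcal{R}$ be the map from Corollary \ref{rightinverse} for $\delta:=C_{1}\eta^{2}$. For small $\eta$ its values have norm at most $\eta$. We let $\mathcal{B}$ be the closed convex hull of $0$ and the image of $-\mathcal{R}$. This is a compact convex subset of the $\eta$-ball of $\Omega^{1}_{\ev}\oplus\Omega'$.

The forms \eqref{ansatz} with $b$ in $\mathcal{B}$ constitute a compact subset $Z_{k}$ of $\Omega^{1}$. We define its closed subset
$$Y_{k}:=\{a\in Z_{k}\mid da+a\wedge a=0\}\ ,$$
which contains $0$. For every $a$ in $Y_{k}$ the curvature of $\nabla+a$ has norm $2\pi/k$. \hB
\end{constr}

\subsection{The family cannot be made flat}

This section contains the fixed point argument. We use the standard consequence of the Chern--Weil formula that on a closed Riemann surface a holomorphic subbundle of a flat unitary bundle has degree at most zero \cite{NS65}, \cite{AB83}. Let $\hat a$ be a smooth form in $\Omega^{1}$.

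\begin{lem}\label{unstable}
If there exists $u$ in $\Omega^{0}_{\od}$ such that
\begin{equation}\label{riccati}
\big(du+\hat a_{\od}+[\hat a_{\ev},u]-u\,\hat a_{\od}\,u\big)''=0\ ,
\end{equation}
then the connection $\nabla+\hat a$ is not flat.
\end{lem}
\begin{proof}
Let $w:E_{+}\to E_{-}$ be the $W$-block of $u$. We write the $(0,1)$-part of $\hat a$ as a matrix $(\alpha_{jl})$ with respect to $E_{+}\oplus E_{-}$. The $W$-block of \eqref{riccati} reads
$$\db w+\alpha_{21}+\alpha_{22}w-w\alpha_{11}-w\alpha_{12}w=0\ .$$
Since $w$ is continuous, elliptic bootstrapping shows that it is smooth. The equation says that the $(0,1)$-part of $\nabla+\hat a$ preserves the sections of the graph of $w$. This graph is therefore a holomorphic subbundle. It is isomorphic to $E_{+}$ as a smooth bundle and so has positive degree.
\end{proof}

\begin{prop}\label{obstruction}
For large $k$ there is no continuous map $\Delta:Y_{k}\to\Omega^{1}$ such that for all $a$ in $Y_{k}$ we have $\|\Delta(a)\|\le\eta^{2}$ and the connection $\nabla+a+\Delta(a)$ is smooth and flat.
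\end{prop}
\begin{proof}
Assume that $\Delta$ exists. By Dugundji's theorem it extends to a continuous map from $Z_{k}$ to the closed $\eta^{2}$-ball of $\Omega^{1}$. We consider the closed bounded convex set
$$\mathcal{X}:=\{\xi\in\mathcal{H}\mid\|\xi\|\le\eta\}\times[0,2\eta]\times\mathcal{B}\times\{u\in\Omega^{0}_{\od}\mid\|u\|\le\eta\}\ .$$
To a point $(\xi,t,b,u)$ of $\mathcal{X}$ we associate the forms
$$a:=\xi+t\zeta+b\ ,\qquad\hat a:=a+\Delta(a)\ ,\qquad e:=\big(\Delta(a)+[\hat a_{\ev},u]-u\,\hat a_{\od}\,u\big)''\ .$$
We have $\|e\|\le C\eta^{2}$. For small $\eta$ it follows from Proposition \ref{odd} that $\|Pe\|\le\eta$ and $\|Se\|\le\eta$. Let $\mathrm{pr}:\R\to[0,2\eta]$ be the nearest point projection. Then
$$(\xi,t,b,u)\mapsto\big(-Pe,\ \mathrm{pr}(t+c(a)),\ -\mathcal{R}(\nu(a)),\ -Se\big)$$
is a continuous self-map of $\mathcal{X}$ with relatively compact image. By Schauder's theorem it has a fixed point $(\xi,t,b,u)$, which we consider from now on. Note that $a''=\xi$ and $a'=t\zeta+b'$.

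We claim that $c(a)=0$. This is clear if $0<t<2\eta$.

If $t=2\eta$, then $c(a)\ge0$ by the fixed point equation. But
$$|a'|_{2}\ge2\eta-|b|_{2}\ge\eta\ge|a''|_{2}\ ,$$
so $c(a)\le0$ by Lemma \ref{quadratic}.

If $t=0$, then $c(a)\le0$ by the fixed point equation. In this case
$$a'=b'=-R(a_{\ev}\wedge a_{\od}+a_{\od}\wedge a_{\ev})\ .$$
The $L^{2}$-bound in Proposition \ref{odd} gives $|a'|_{2}\le C\eta\,|a_{\od}|_{2}\le\frac12|a_{\od}|_{2}$ for small $\eta$. Since $|a_{\od}|_{2}^{2}=|a'|_{2}^{2}+|a''|_{2}^{2}$, we get $|a'|_{2}\le|a''|_{2}$, and so $c(a)\ge0$. This proves the claim.

The forms $\xi$ and $\zeta$ are closed. By the claim we thus have
$$da=db=-\nu(a)=-a\wedge a\ .$$
Hence $a$ belongs to $Y_{k}$, and $\nabla+\hat a$ is smooth and flat. On the other hand, the equations $\xi=-Pe$ and $u=-Se$ imply $(du)''+\xi+e=0$. This is equation \eqref{riccati}, and we have reached a contradiction to Lemma \ref{unstable}.
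\end{proof}

\section{$C^{*}$-algebras}\label{algebras}

\subsection{Holonomy}

In this section we turn the families $Y_{k}$ into an asymptotic representation and prove the main theorem. We again allow $\varepsilon$ to be trivial, and in this case we set $Y_{k}:=\{0\}$.

We first smooth the connections. On $Y_{k}$ the form $da=-a\wedge a$ depends continuously on $a$. So $Y_{k}$ is compact for the graph norm of $d$. Smooth invariant forms are dense for this norm, by mollification in charts and averaging over $F$. Using a finite partition of unity on $Y_{k}$ we find a family $(\nabla^{a})_{a\in Y_{k}}$ of smooth invariant unitary connections which is continuous in the $C^{\infty}$-topology, such that $\nabla^{a}$ has distance at most $1/k$ from $\nabla+a$ and curvature of norm at most $C/k$.

We pull everything back to $\Hy$, where $G$ acts on $E$, and fix a point $o$. Let $\mathsf{P}^{a}_{p,q}:E_{q}\to E_{p}$ be the parallel transport of $\nabla^{a}$ along the geodesic from $q$ to $p$. For $p,q,q'$ in a fixed compact set the usual estimates of holonomy by curvature give
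\begin{equation}\label{holonomy}
\|\mathsf{P}^{a}_{p,q}\mathsf{P}^{a}_{q,q'}-\mathsf{P}^{a}_{p,q'}\|\le C/k\ ,\qquad\|\nabla^{a}\mathsf{P}^{a}_{-,q}\|\le C/k\ .
\end{equation}
We define
$$\phi_{k}:G\to U\big(C(Y_{k},\End(E_{o}))\big)\ ,\qquad\phi_{k}(g)(a):=\mathsf{P}^{a}_{o,go}\circ g\ .$$
The first estimate in \eqref{holonomy} shows that $(\phi_{k})_{k}$ is an asymptotic representation.

\begin{prop}\label{flatten}
If $(\phi_{k})_{k}$ is correctable, then for large $k$ there are continuous maps $\Delta_{k}:Y_{k}\to\Omega^{1}$ such that $\nabla+a+\Delta_{k}(a)$ is smooth and flat for all $a$ in $Y_{k}$, and $\sup_{a\in Y_{k}}\|\Delta_{k}(a)\|\to0$.
\end{prop}
\begin{proof}
Let $(\rho_{k})_{k}$ be a correction, and write $\rho^{a}(g):=\rho_{k}(g)(a)$. We choose a compactly supported smooth function $\varrho$ on $\Hy$ whose $G$-translates sum to $1$, and define
$$\Phi^{a}_{p}:=\sum_{g\in G}\varrho(g^{-1}p)\;\mathsf{P}^{a}_{p,go}\circ g\circ\rho^{a}(g)^{-1}:E_{o}\to E_{p}\ .$$
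Then $\Phi^{a}_{hp}=h\circ\Phi^{a}_{p}\circ\rho^{a}(h)^{-1}$ for all $h$ in $G$.

In the following, $o(1)$ denotes terms which tend to zero as $k\to\infty$, uniformly for $a$ in $Y_{k}$ and $p$ in $D$. Only a fixed finite set of elements $g$ contributes to the sum near $D$. For each of them
$$\mathsf{P}^{a}_{p,go}\circ g\circ\rho^{a}(g)^{-1}=\mathsf{P}^{a}_{p,o}\circ\phi_{k}(g)(a)\circ\rho^{a}(g)^{-1}+o(1)=\mathsf{P}^{a}_{p,o}+o(1)\ .$$
Hence $\Phi^{a}_{p}=\mathsf{P}^{a}_{p,o}+o(1)$. The differentials of the translates of $\varrho$ sum to zero, so the second estimate in \eqref{holonomy} also gives $\nabla^{a}\Phi^{a}=o(1)$. By equivariance, $\Phi^{a}$ is close to a unitary and almost parallel on all of $\Hy$.

For large $k$ we can therefore form the unitary
$$\Psi^{a}:=\Phi^{a}\big((\Phi^{a})^{*}\Phi^{a}\big)^{-1/2}\ .$$
It has the same equivariance property, and the power series of the inverse square root shows that $\nabla^{a}\Psi^{a}=o(1)$. The connection
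$$\Psi^{a}\circ d\circ(\Psi^{a})^{-1}=\nabla^{a}-(\nabla^{a}\Psi^{a})(\Psi^{a})^{-1}$$
is smooth, flat, unitary and $G$-invariant, and it depends continuously on $a$. We let $\Delta_{k}(a)$ be its difference from $\nabla+a$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
Assume that $(\phi_{k})_{k}$ is correctable, and let $\Delta_{k}$ be as in Proposition \ref{flatten}. If $\varepsilon$ is trivial, then we obtain a flat connection on the bundle $E=E_{+}$ of positive degree, which is impossible. This is the classical obstruction. If $\varepsilon$ is non-trivial, then $\sup_{a}\|\Delta_{k}(a)\|\le\eta^{2}$ for large $k$, because $\eta$ does not depend on $k$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\subsection{Surface groups and Coxeter groups}\label{applications}

In this section we deduce the two corollaries. We start with a permanence property.

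\begin{lem}\label{permanence}
Retracts of $C^{*}$-stable groups, and their quotients by finite normal subgroups, are $C^{*}$-stable.
\end{lem}
\begin{proof}
Let $\pi:G\to G'$ be the retraction or the quotient map. Given an asymptotic representation $(\phi_{k})_{k}$ of $G'$, we choose a correction $(\rho_{k})_{k}$ of $(\phi_{k}\circ\pi)_{k}$. In the first case we restrict it to $G'$. In the second case $\rho_{k}(x)\to1$ for every $x$ in the finite kernel of $\pi$. Since $x$ has finite order, $\rho_{k}(x)=1$ for large $k$, so that $\rho_{k}$ factors through $G'$.
\end{proof}

The Euclidean case is known \cite{ESS20}. We include a short argument for completeness.

\begin{lem}\label{euclid}
No cocompact discrete group $G$ of isometries of the Euclidean plane is $C^{*}$-stable.
\end{lem}
\begin{proof}
Let $\Lambda$ be the translation subgroup and $n$ its index. We choose a closed disc $\mathbb{D}$ in the dual torus $\hat\Lambda$ whose translates under $G/\Lambda$ are pairwise disjoint, and identify it with the unit disc. Inducing the characters in $\mathbb{D}$ gives a homomorphism $C^{*}(G)\to C(\mathbb{D})\otimes M_{n}(\C)$. We extend the coordinate $z$ of $\mathbb{D}$ to an invariant continuous function $f$ on $\hat\Lambda$. This is a normal element of $C^{*}(G)$ with image $z\otimes1$.

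The weighted shifts $s_{k}$ on $\ell^{2}(\mathbb{N})$ with weights $\min(j/k,1)$ are asymptotically normal contractions. They define a homomorphism from $C(\mathbb{D})$ to $\prod_{k}B(\ell^{2})/\bigoplus_{k}B(\ell^{2})$. If $G$ were $C^{*}$-stable, then the images of $f$ under a lift would be normal operators whose distance from $s_{k}\otimes1$ tends to zero. But every operator at distance less than one from $s_{k}\otimes1$ is Fredholm of index $-n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
A group as in the statement has a finite normal subgroup such that the quotient is a cocompact discrete group of isometries of the Euclidean or the hyperbolic plane. This is Zassenhaus' characterization of crystallographic groups in the first case, and the Nielsen realization theorem \cite{Ker83} in the second. We apply Lemma \ref{permanence}, Lemma \ref{euclid} and Theorem \ref{main}. The remaining closed surfaces have finite fundamental groups, and these are $C^{*}$-stable.
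\end{proof}

\begin{proof}[Proof of Corollary \ref{coxeter}]
The first assertion implies the second by \cite{ESS20}, and the second implies the third.

Assume that $W$ is $C^{*}$-stable. Since the labels are even, the subgroup generated by any subset of $S$ is a retract of $W$, the retraction sending the other generators to $1$. Suppose that the subset spans an induced cycle of length at least four, or a triangle which generates an infinite group. Then this subgroup is the reflection group of a compact Euclidean or hyperbolic polygon \cite{Dav08}. This is excluded by Lemma \ref{permanence}, Lemma \ref{euclid} and Theorem \ref{main}. Thus the graph is chordal, and all its triangles generate finite groups.

It remains to show that these two properties imply that $W$ is virtually free. A triangle with even labels generates a finite group only if at least two of its labels equal $2$. Consequently every complete subgraph generates a product of finite dihedral groups and groups of order two, which is finite. A chordal graph is either complete or the union of two proper induced subgraphs meeting in a possibly empty complete subgraph \cite{Dir61}. By induction $W$ is the fundamental group of a finite tree of finite groups, and hence virtually free.

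In the right-angled case every triangle generates a finite group. So the argument also shows that the three assertions are equivalent to the graph being chordal.
\end{proof}

\end{document}
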